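\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Even solutions to degenerate or singular problems]
{Regularity of even solutions to degenerate or singular problems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the Schauder estimates of Sire, Terracini and Vita for even solutions to
\[
-\dv(|y|^a\nabla u)=|y|^af,\qquad a>-1.
\]
The weight is handled by one inequality for polynomials, which covers every order of differentiability. The rest of the proof is a geometric series and the classical interior estimates. By the same scheme we obtain their $C^{0,\alpha}$ and $C^{1,\alpha}$ bounds for variable coefficients and the weights $(\varepsilon^2+y^2)^{a/2}$, uniformly in $\varepsilon\in[0,1]$. No blow-up, Liouville theorem or Moser iteration is used.
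\end{abstract}

\section{Introduction and main results}

Fix $n\geq1$ and $a>-1$, and write the points of $\R^{n+1}$ as $z=(x,y)$, with $x\in\R^n$ and $y\in\R$. For $a\neq0$, the operator
\[
\mathcal L_au=\dv(|y|^aA(z)\nabla u)
\]
loses uniform ellipticity along the hyperplane $\Sigma=\{y=0\}$. If $|a|<1$, its solutions are H\"older continuous by \cite{FKS}, and for $A=\mathbb I$ it is the extension operator of \cite{CS}. Sire, Terracini and Vita \cite{STV} showed that, for every $a>-1$, the solutions which are even in $y$ are as regular as those of a uniformly elliptic equation. Our first aim is a short proof of their Schauder theorem \cite[Theorem 1.1]{STV}. Energy solutions are defined in Section \ref{sec:prelim}.

\begin{Theorem}\label{thm:schauder}
Let $a>-1$, $k\in\mathbb N\cup\{0\}$ and $\alpha\in(0,1)$. Let $f\in C^{k,\alpha}(B_1)$ be even in $y$, and let $u\in H^{1,a}(B_1)$ be an even energy solution to
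\[
-\dv(|y|^a\nabla u)=|y|^af\qquad\text{in }B_1.
\]
Then $u\in C^{k+2,\alpha}_{\mathrm{loc}}(B_1)$, and for every $R\in(0,1)$
\[
\|u\|_{C^{k+2,\alpha}(B_R)}\leq C(n,a,k,\alpha,R)\left(\|u\|_{H^{1,a}(B_1)}+\|f\|_{C^{k,\alpha}(B_1)}\right).
\]
In particular, $u\in C^\infty(B_1)$ if $f\in C^\infty(B_1)$.
\end{Theorem}

The second group of results in \cite{STV} allows variable coefficients and rough data, and is stable under regularization of the weight. For $\varepsilon\in[0,1]$ set
\[
\omega(y)=(\varepsilon^2+y^2)^{1/2},\qquad \rho=\omega^a,\qquad \mathrm d\mu=\rho\dd z,\qquad d=n+1+a^+,
\]
and consider the equation
\begin{equation}\label{eq:main}
-\dv(\rho A\nabla u)=\rho f+\dv(\rho F).
\end{equation}
We assume that $A$ is symmetric, continuous and uniformly elliptic, and that $e_y$ is an eigenvector of $A(z)$ for every $z\in\Sigma$. The next statement contains \cite[Theorems 1.2 and 1.3]{STV}, including their $\varepsilon$-stability: take $F=0$ and $f=0$, respectively.

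\begin{Theorem}\label{thm:stable}
Let $a>-1$, $\varepsilon\in[0,1]$, $\alpha,R\in(0,1)$ and $\beta,p,q\geq1$. Let $u\in H^1(B_1,\mu)$ be an even energy solution to \eqref{eq:main} in $B_1$.
\begin{itemize}
\item[i)] If $\alpha\leq2-\frac dp$ and $\alpha\leq1-\frac dq$, then
\[
\|u\|_{C^{0,\alpha}(B_R)}\leq C\left(\|u\|_{L^\beta(B_1,\mu)}+\|f\|_{L^p(B_1,\mu)}+\|F\|_{L^q(B_1,\mu)}\right).
\]
\item[ii)] If $\alpha\leq1-\frac dp$, $A,F\in C^{0,\alpha}(B_1)$ and $F\cdot e_y=0$ on $\Sigma$, then
\[
\|u\|_{C^{1,\alpha}(B_R)}\leq C\left(\|u\|_{L^\beta(B_1,\mu)}+\|f\|_{L^p(B_1,\mu)}+\|F\|_{C^{0,\alpha}(B_1)}\right).
\]
\end{itemize}
The constant $C$ depends on $n,a,\alpha,\beta,p,q,R$, on the ellipticity constants of $A$, and on its modulus of continuity in i) or its H\"older norm in ii). It does not depend on $\varepsilon$.
\end{Theorem}

Two methods have been used for such estimates. In \cite{STV}, Hardy type inequalities lead to Liouville theorems, blow-up arguments give bounds for the regularized problems, and an approximation argument transfers them to $\varepsilon=0$. Theorem \ref{thm:schauder} then follows by induction, through auxiliary equations for $y^{-1}\partial_yu$ and $|y|^{-a}\partial_y(|y|^a\partial_yu)$. The blow-up method was developed further in \cite{TTV,AFV}. The second method, for $\varepsilon=0$, starts from the estimates of Dong and Phan \cite{DP} for homogeneous equations, which rest on Moser iteration and a bootstrap. From these, Jeon and Vita \cite{JV} and Dong, Jeon and Vita \cite{DJV} derive a gradient estimate by Campanato's method and reach the higher derivatives by induction. These later papers allow more general coefficients than we do.

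Our proof of Theorem \ref{thm:schauder} needs no preliminary regularity theory for the weighted equation, not even boundedness of solutions. It has three steps:
\begin{enumerate}
\item homogeneous even $\mathcal L_a$-harmonic polynomials of different degrees are orthogonal, which gives an approximation inequality of any order $m$ with the exact factor $2^{-m}$;
\item iterating this inequality, we approximate $u$ in energy by even polynomials on balls centered on $\Sigma$;
\item on a ball whose radius is half the distance from its center to $\Sigma$, the weight is comparable to a constant, and the classical estimates turn this approximation into a H\"older bound for $D^mu$.
\end{enumerate}
There is no induction on the order, no auxiliary equation and no weighted Sobolev embedding. The only regularity results we quote are the textbook estimates for uniformly elliptic equations in Proposition \ref{prop:classical}. For Theorem \ref{thm:stable}, step (1) is replaced by an integration of the equation in $y$, and the iteration stops at the scale $\varepsilon$. We do not treat the inhomogeneous Neumann problems of \cite[Section 8]{STV}.

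Several of the ingredients are borrowed. The closest work to step (1) is that of Jeon and Petrosyan \cite[Section 3 and Appendix B]{JP}. For $|a|<1$, following \cite{ABR}, they expand even $\mathcal L_a$-harmonic functions in orthogonal polynomials, and use the expansion to prove $C^{1,\beta}$ regularity of almost minimizers on $\Sigma$. Lemma \ref{lem:algebra} is essentially the algebraic part of their argument; for $a\geq0$ it also belongs to the theory of $h$-harmonics \cite{DX}. The iteration is Campanato's \cite{Cam}, and combining boundary decay with interior estimates is a standard device. Differentiating in $x$ and then integrating in $y$, as in Lemma \ref{lem:frozen}, follows \cite{DP}. Our contribution is to combine these ideas so that all orders are reached directly and the $\varepsilon$-stable bounds need no compactness argument. Theorem \ref{thm:schauder} uses only Sections \ref{sec:prelim} and \ref{sec:schauder}.

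\medskip
\noindent{\bf Notations.}

\smallskip
\begin{tabular}{ll}
$B_r(z)$, $B_r$, $B_r^+$ & ball in $\R^{n+1}$, $B_r(0)$, $B_r\cap\{y>0\}$\\
$a^+$, $p'$ & $\max\{a,0\}$, conjugate exponent of $p$\\
$[g]_{\alpha;E}$ & $\alpha$-H\"older seminorm of $g$ on $E$\\
$\|g\|_B$ & averaged norm $\big(\mu(B)^{-1}\int_B|g|^2\dd\mu\big)^{1/2}$\\
$\cP_m$ & polynomials of degree at most $m$ which are even in $y$\\
$L$ & $\Delta+ay^{-1}\partial_y$\\
$\cH_m$ & $\{P\in\cP_m:LP=0\}$
\end{tabular}

\tableofcontents

\section{Functional setting and preliminary results}\label{sec:prelim}

\subsection{Energy solutions}
Let $B$ be a ball centered on $\Sigma$. As in \cite{STV}, $H^1(B,\mu)$ is the completion of $C^\infty(\overline B)$ in the norm $(\int_B(u^2+|\nabla u|^2)\dd\mu)^{1/2}$, and $H^1_0(B,\mu)$ is the closure of $C_c^\infty(B)$. For $\varepsilon=0$ we write $H^{1,a}(B)$. A function $u\in H^1(B,\mu)$ is an \emph{energy solution} to \eqref{eq:main} if
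\[
\int_BA\nabla u\cdot\nabla\phi\dd\mu=\int_B(f\phi-F\cdot\nabla\phi)\dd\mu\qquad\text{for all }\phi\in C_c^\infty(B).
\]
``Even'' always means even in $y$.

Since $a>-1$, the measure $\mu$ is finite on $B$. Hence convergence in $C^1(\overline B)$ implies convergence in $H^1(B,\mu)$, and after symmetrization we see that even polynomials are dense among the even elements of $H^1(B,\mu)$. A smooth function vanishing on $\partial B$ belongs to $H^1_0(B,\mu)$, by a cut-off and dominated convergence. Finally, $\rho$ does not depend on $x_1$, so integration in that direction gives
\begin{equation}\label{eq:friedrichs}
\|w\|_{B_1}\leq2\|\nabla w\|_{B_1}\qquad\text{for }w\in H^1_0(B_1,\mu).
\end{equation}

\subsection{Classical interior estimates}
We shall use the following unweighted estimates; see \cite[Chapter 5]{GM}, \cite[Chapter 3]{HL} and \cite[Chapters 6 and 8]{GT}.

\begin{Proposition}\label{prop:classical}
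Let $\alpha\in(0,1)$, let $A$ be uniformly elliptic, and let $v\in H^1(B_1)$, with mean $\bar v$, be a weak solution to $-\dv(A\nabla v)=g+\dv G$ in $B_1$. Then
\[
\|v-\bar v\|_{C^{m,\alpha}(B_{1/2})}\leq C\left(\|\nabla v\|_{L^2(B_1)}+\|g\|_{X(B_1)}+\|G\|_{Y(B_1)}\right)
\]
in each of these cases:
\begin{itemize}
\item[a)] $m=0$, $A$ is uniformly continuous, $X=L^p$, $Y=L^q$, $\alpha\leq2-\frac{n+1}p$ and $\alpha\leq1-\frac{n+1}q$;
\item[b)] $m=1$, $A\in C^{0,\alpha}$, $X=L^p$, $Y=C^{0,\alpha}$ and $\alpha\leq1-\frac{n+1}p$;
\item[c)] $m\geq2$, $A\in C^{m-1,\alpha}$, $X=C^{m-2,\alpha}$ and $G=0$.
\end{itemize}
The constant depends only on $n$, the exponents, the ellipticity constants and the indicated modulus or norm of $A$.
\end{Proposition}

\subsection{H\"older bounds up to $\Sigma$}
H\"older bounds on balls that stay away from $\Sigma$ can be chained together.

\begin{Lemma}\label{lem:chain}
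If $[g]_{\alpha;B_{y/4}(z)}\leq K$ for every $z=(x,y)\in B_{1/4}^+$, then $[g]_{\alpha;B_{1/50}^+}\leq C(\alpha)K$.
\end{Lemma}

\begin{proof}
Let $z,z'\in B_{1/50}^+$ and $t=|z-z'|$. The points $z_j=z+5t(5/6)^je_y$, $j\geq0$, lie in $B_{1/4}^+$ and converge to $z$. The distance $|z_j-z_{j+1}|=t(5/6)^{j+1}$ is less than a quarter of the height of $z_{j+1}$. Summing a geometric series gives $|g(z)-g(z_0)|\leq CKt^\alpha$. The same holds for $z'$ and $z_0'=z'+5te_y$. Since $z_0$ and $z_0'$ are at distance $t$ and have height greater than $5t$, also $|g(z_0)-g(z_0')|\leq Kt^\alpha$.
\end{proof}

\section{Schauder estimates}\label{sec:schauder}

In this section $\varepsilon=0$ and $A=\mathbb I$.

\subsection{Even polynomials}
If $P$ is an even polynomial, then $\partial_yP$ is divisible by $y$. Thus $L$ maps $\cP_{m+2}$ into $\cP_m$, and for $\phi\in C^1(\overline{B_1})$
\begin{equation}\label{eq:green}
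\int_{B_1}\nabla P\cdot\nabla\phi\dd\mu=-\int_{B_1}\phi\,LP\dd\mu+\int_{\partial B_1}\phi\,(z\cdot\nabla P)\,|y|^a\dd S.
\end{equation}
To see this, integrate by parts on $B_1\cap\{|y|>\delta\}$; the flux through $\{|y|=\delta\}$ is $O(\delta^{1+a})$ and tends to zero. In particular, $\dv(|y|^a\nabla P)=|y|^aLP$ in the energy sense.

\begin{Lemma}\label{lem:algebra}
Let $m\geq0$.
\begin{itemize}
\item[i)] Every element of $\cP_m$ equals $Lw$ for some $w\in\cP_{m+2}$ vanishing on $\partial B_1$.
\item[ii)] If $h_i,h_j\in\cH_m$ are homogeneous of degrees $i\neq j$, then $\int_{B_r}\nabla h_i\cdot\nabla h_j\dd\mu=0$ for every $r>0$.
\end{itemize}
\end{Lemma}

\begin{proof}
The linear map $Q\mapsto L((1-|z|^2)Q)$ sends $\cP_m$ into itself. It is injective, by \eqref{eq:green} with $P=\phi=(1-|z|^2)Q$, and therefore onto. This proves i). For ii) we may take $r=1$. By \eqref{eq:green} and Euler's identity, the integral equals both $i$ times and $j$ times $\int_{\partial B_1}h_ih_j|y|^a\dd S$, so it vanishes.
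\end{proof}

The following inequality is the heart of the proof.

\begin{Proposition}\label{prop:key}
Let $m\geq0$, and let $v$ be an even energy solution to $-\dv(|y|^a\nabla v)=|y|^ag$ in $B_r$, with $g$ bounded. Then
\[
\min_{H\in\cH_m}\|\nabla(v-H)\|_{B_{r/2}}\leq2^{-m}\|\nabla v\|_{B_r}+C(n,a)\,r\,\|g\|_{L^\infty(B_r)}.
\]
\end{Proposition}

\begin{proof}
By scaling, let $r=1$. Given $\delta>0$, take an even polynomial $P$ with $\|\nabla(v-P)\|_{B_1}\leq\delta$. By Lemma \ref{lem:algebra} i) we can write $P=h+w$, where $h$ and $w$ are even polynomials, $Lh=0$, and $w=0$ on $\partial B_1$. By \eqref{eq:green}, $\nabla h$ and $\nabla w$ are orthogonal in $L^2(B_1,\mu)$. Hence $\|\nabla h\|_{B_1}\leq\|\nabla P\|_{B_1}$. Testing the equation with $w$ and using \eqref{eq:friedrichs}, we also get
\[
\|\nabla w\|_{B_1}^2=\frac1{\mu(B_1)}\int_{B_1}\nabla P\cdot\nabla w\dd\mu\leq(\delta+2\|g\|_{L^\infty})\|\nabla w\|_{B_1}.
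\]
Split $h=\sum_jh_j$ into its homogeneous parts, each of which is annihilated by $L$, and put $H=\sum_{j\leq m}h_j$. By orthogonality and homogeneity,
\[
\|\nabla(h-H)\|_{B_{1/2}}^2=\sum_{j>m}4^{1-j}\|\nabla h_j\|_{B_1}^2\leq4^{-m}\|\nabla h\|_{B_1}^2.
\]
Since $v-H=(h-H)+w+(v-P)$ and $\|\cdot\|_{B_{1/2}}\leq C\|\cdot\|_{B_1}$, it follows that
\[
\|\nabla(v-H)\|_{B_{1/2}}\leq2^{-m}(\|\nabla v\|_{B_1}+\delta)+C(\delta+\|g\|_{L^\infty}).
\]
As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:schauder}}
Put $M=\|u\|_{H^{1,a}(B_1)}+\|f\|_{C^{k,\alpha}(B_1)}$. Away from $\Sigma$, Proposition \ref{prop:classical} applies. By dilations, translations along $\Sigma$ and a covering, it is therefore enough to prove the estimate in $B_{1/50}$. Fix an integer $1\leq m\leq k+2$ and a point $z=(x,y)\in B_{1/4}^+$, and let $z_0=(x,0)$.

\medskip
\noindent{\bf Step 1: decay at $z_0$.} Let $T$ be the Taylor polynomial of $f$ at $z_0$ of degree $m-2$. It is even, so Lemma \ref{lem:algebra} i) provides $Q\in\cP_m$ with $-LQ=T$ and coefficients bounded by $CM$. For $m=1$ take $T=Q=0$. The function $g=f-T$ satisfies $|g|\leq CMr^{m-2+\alpha}$ in $B_r(z_0)$ for $r\leq1/2$. Set
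\[
\Phi(r)=\min_{H\in\cH_m}\|\nabla(u-Q-H)\|_{B_r(z_0)}.
\]
The space $\cH_m$ is invariant under translations along $\Sigma$. Applying Proposition \ref{prop:key} to $u-Q-H$, with $H$ the minimizer, we find
\[
\Phi(r/2)\leq2^{-m}\Phi(r)+CMr^{m-1+\alpha}.
\]
Thus $E(r)=r^{1-m-\alpha}\Phi(r)$ satisfies $E(r/2)\leq2^{\alpha-1}E(r)+CM$. Since $\alpha<1$ and $E(1/2)\leq CM$, we have $E(2^{-j})\leq CM$ for all $j\geq1$. Choose $r=2^{-j}$ with $r/2<3y/2\leq r$. We obtain $P=Q+H\in\cP_m$ such that
\begin{equation}\label{eq:decay}
-LP=T,\qquad\|\nabla(u-P)\|_{B_r(z_0)}\leq CMy^{m-1+\alpha}.
\end{equation}

\noindent{\bf Step 2: the estimate near $z$.} The ball $B_{y/2}(z)$ lies in $B_r(z_0)$. For $\zeta\in B_1$ define
\[
\tilde v(\zeta)=y^{-m-\alpha}(u-P)(z+y\zeta/2),\qquad\tilde g(\zeta)=\tfrac14y^{2-m-\alpha}g(z+y\zeta/2).
\]
Then
\[
-\dv(\sigma\nabla\tilde v)=\sigma\tilde g\quad\text{in }B_1,\qquad\sigma(\zeta)=(1+\zeta_{n+1}/2)^a.
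\]
The coefficient $\sigma$ is smooth and positive on $\overline{B_1}$ and does not depend on $z$. On $B_{y/2}(z)$ the weight is comparable to $y^a$, and $\mu(B_r(z_0))\leq Cy^{n+1+a}$. So \eqref{eq:decay} gives $\|\nabla\tilde v\|_{L^2(B_1)}\leq CM$. By Taylor's formula, $\tilde g$ is bounded by $CM$ in $C^{m-2,\alpha}(B_1)$ if $m\geq2$, and in $L^\infty(B_1)$ if $m=1$. We apply Proposition \ref{prop:classical} and scale back. As $D^mP$ is constant, the result is
\begin{equation}\label{eq:whitney}
[D^mu]_{\alpha;B_{y/4}(z)}\leq CM,\qquad|D^mu(z)-D^mP|\leq CMy^\alpha.
\end{equation}

\noindent{\bf Step 3: conclusion.} By \eqref{eq:whitney} and Lemma \ref{lem:chain}, $[D^mu]_{\alpha;B_{1/50}^+}\leq CM$ for each $1\leq m\leq k+2$. The values of $u$ and $D^mu$ at the point $e_y/100$ are bounded by $CM$, by the interior estimates. Hence $\|u\|_{C^{k+2,\alpha}(B_{1/50}^+)}\leq CM$.

A derivative of order $m$ which contains $\partial_y$ an odd number of times annihilates $\cP_m$. By the second bound in \eqref{eq:whitney}, the corresponding derivative of $u$ vanishes on $\Sigma$. Since $u$ is even, all its derivatives of order at most $k+2$ therefore match across $\Sigma$, and $\|u\|_{C^{k+2,\alpha}(B_{1/50})}\leq CM$. If $f$ is smooth, we apply this for every $k$ in smaller balls. \qed

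\section{Uniform bounds in $C^{0,\alpha}$ and $C^{1,\alpha}$ spaces}\label{sec:stable}

In this section $\varepsilon\in[0,1]$, and no constant depends on $\varepsilon$. We have $C^{-1}\leq\mu(B_1)\leq C$. Dilating $B_r$ to $B_1$ replaces $\varepsilon$ by $\varepsilon/r$, up to a constant factor in the weight. So the lemmas below have scaled versions on every ball of radius $r\geq\varepsilon$ centered on $\Sigma$, and the measure of such a ball is comparable to $r^{n+1+a}$. Since $\alpha<1$ and $\mu(B_1)\leq C$, it suffices to prove Theorem \ref{thm:stable} for $\beta=1$ and finite $p,q$. Its hypotheses imply $p>d/2$, and $q>2$ in case i).

\subsection{Sobolev and Caccioppoli inequalities}
These two inequalities are known. We prove them because we need uniform constants. Here $L^s$ stands for $L^s(B_1,\mu)$.

\begin{Lemma}\label{lem:sobolev}
Let $d/2<p<\infty$ and $\kappa=2p'$. Then $\|w\|_{L^\kappa}\leq C\|\nabla w\|_{L^2}$ for all $w\in H^1_0(B_1,\mu)$.
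\end{Lemma}

\begin{proof}
Let $w\in C^1_c(B_1)$ and $\ell=(1+a^+)/a^+\in(1,\infty]$, and use the measure $\rho\dd y$ in the variable $y$. For $0<t<1$, the $L^\ell_y$ norm of the indicator function of $(0,t)$ is at most $C\rho(t)$. For $y>0$ we have $|w(x,y)|\leq\int_y^1|\partial_yw(x,t)|\dd t$, and similarly for $y<0$. Minkowski's inequality therefore gives the first of the bounds
\[
\|w\|_{L^\ell_y(L^1_x)}\leq C\|\nabla w\|_{L^1},\qquad\|w\|_{L^1_y(L^{n/(n-1)}_x)}\leq C\|\nabla w\|_{L^1}.
\]
The second is the usual Sobolev inequality in $x$, with $n/(n-1)=\infty$ if $n=1$. H\"older's inequality in $x$ and then in $y$, with weights $(1+a^+)/d$ and $n/d$, yields $\|w\|_{L^{d/(d-1)}}\leq C\|\nabla w\|_{L^1}$. Apply this to $|w|^b$, where $b=\kappa(d-1)/d>1$. The condition $p>d/2$ gives $2(b-1)\leq\kappa$, so $\|w\|_{L^\kappa}^b\leq C\|w\|_{L^\kappa}^{b-1}\|\nabla w\|_{L^2}$.
\end{proof}

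In particular, if $f\in L^p$ and $F\in L^2$, we may test \eqref{eq:main} with elements of $H^1_0(B_1,\mu)$.

\begin{Lemma}\label{lem:caccioppoli}
Let $d/2<p<\infty$ and $R\in(0,1)$. Every energy solution to \eqref{eq:main} in $B_1$ satisfies
\[
\|u\|_{H^1(B_R,\mu)}\leq C\left(\|u\|_{L^1}+\|f\|_{L^p}+\|F\|_{L^2}\right).
\]
\end{Lemma}

\begin{proof}
Since $\kappa>2$, there is an integer $N$ with $1/\kappa+1/N\leq1/2$. Let $\psi=\eta^N$, where $\eta\in C_c^\infty(B_1)$, $0\leq\eta\leq1$ and $\eta=1$ on $B_R$. Testing with $\psi^2u$ and using Lemma \ref{lem:sobolev} gives
\[
\|\nabla(\psi u)\|_{L^2}\leq C\left(\|u\nabla\psi\|_{L^2}+\|f\|_{L^p}+\|F\|_{L^2}\right).
\]
Now $|u\nabla\psi|\leq C|\psi u|^{1-1/N}|u|^{1/N}$. By H\"older's inequality and Lemma \ref{lem:sobolev},
\[
\|u\nabla\psi\|_{L^2}\leq C\|\nabla(\psi u)\|_{L^2}^{1-1/N}\|u\|_{L^1}^{1/N}.
\]
Young's inequality and \eqref{eq:friedrichs} finish the proof.
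\end{proof}

\subsection{Constant coefficients}
The next lemma takes the place of Proposition \ref{prop:key}.

\begin{Lemma}\label{lem:frozen}
Let $A_0$ be a constant, symmetric, positive definite matrix with $A_0e_y=\nu e_y$. Let $h$ be an even energy solution to $\dv(\rho A_0\nabla h)=0$ in $B_1$. Then there is a vector $\xi\in\Sigma$ such that
\[
|\xi|\leq C\|\nabla h\|_{B_1},\qquad|\nabla h(z)-\xi|\leq C|z|\,\|\nabla h\|_{B_1}\quad\text{a.e. in }B_{1/2},
\]
where $C$ depends only on $n$, $a$ and the ellipticity constants.
\end{Lemma}

\begin{proof}
Normalize $\|\nabla h\|_{B_1}=1$. Let $g$ denote any derivative of $h$ in the $x$ variables, of order at least one; constants may depend on this order. Difference quotients in $x$ of even solutions are even solutions. Hence, by Lemma \ref{lem:caccioppoli} on a sequence of shrinking balls, every $g$ is an even solution with $\|g\|_{H^1(B_{3/4},\mu)}\leq C$. The Sobolev embedding in $x$ then gives
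\[
\int_0^{1/2}(g^2+|\partial_yg|^2)(x,y)\,\rho\dd y\leq C\qquad\text{for }|x|<1/2.
\]
Since $|\omega'|\leq1$ and $\omega\leq2$, the function $y\mapsto\omega^{1+a}g^2$ is bounded in $W^{1,1}(0,1/2)$. So, with $s=(1+a)/2$,
\begin{equation}\label{eq:bootstrap}
|g|\leq C\omega^{-s}\quad\text{in }Z=\{|x|<1/2,\ 0<y<1/2\},\quad\text{for every }g.
\end{equation}

Let $v$ be either $h$ or one of the functions $g$. The equation reads $\partial_y(\rho\,\partial_yv)=-\rho\,\mathcal Dv$, where $\mathcal D=\nu^{-1}\sum_{i,j\leq n}(A_0)_{ij}\partial_{x_i}\partial_{x_j}$. The right hand side is integrable across $\Sigma$. Thus for a.e.\ $x$ the function $\rho\,\partial_yv$ is absolutely continuous in $y$. It is odd, so it vanishes at $y=0$, and
\[
\partial_yv(x,y)=-\frac1{\rho(y)}\int_0^y\rho(t)\,\mathcal Dv(x,t)\dd t.
\]
For $0<t<y$ we have $(t/y)\omega(y)\leq\omega(t)\leq\omega(y)$, so that $\int_0^y\omega^b\dd t\leq C_b\,y\,\omega(y)^b$ for every $b>-1$. Consequently, if \eqref{eq:bootstrap} holds for some $s\in[0,1+a)$, then
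\begin{equation}\label{eq:normal}
|\partial_yv|\leq Cy\,\omega^{-s}\leq C\omega^{1-s}\quad\text{in }Z.
\end{equation}
Integrating from $y$ to $1/2$, we recover \eqref{eq:bootstrap} with $(s-1)^+$ in place of $s$. After finitely many steps, \eqref{eq:bootstrap} and \eqref{eq:normal} hold with $s=0$. Therefore $\nabla_xh$ is bounded and Lipschitz in $Z$, and $|\partial_yh|\leq Cy$. By evenness, the claim holds with $\xi=(\nabla_xh(0),0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}
Let $m=0$ in case i) and $m=1$ in case ii), so that $m+\alpha\leq2-d/p$. Let $M$ be the sum of norms on the right hand side of the estimate to be proved. Lemma \ref{lem:caccioppoli} gives $\|u\|_{H^1(B_{(1+R)/2},\mu)}\leq CM$.

Let $\tau>0$ be a small number, to be fixed below in terms of $n,a,\alpha$ and the ellipticity constants. Choose $\delta\leq(1-R)/2$ so that $A$ oscillates by at most $\tau$ on the balls $B_\delta(z_0)$ with $z_0\in\Sigma\cap\overline{B_R}$. Around points where $\omega\geq\delta/100$, Proposition \ref{prop:classical} applies with constants independent of $\varepsilon$. If there are other points, then $\varepsilon<\delta/100$, and we dilate the balls $B_\delta(z_0)$ to $B_1$. It is thus enough to prove the estimate in $B_{1/50}$, assuming that
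\[
\varepsilon\leq1/100,\qquad\operatorname{osc}_{B_1}A\leq\tau,\qquad\|u\|_{H^1(B_1,\mu)}\leq CM.
\]

Fix $z=(x,y)\in B_{1/4}^+$, and put $z_0=(x,0)$ and $A_0=A(z_0)$. Let $V=\{0\}$ if $m=0$, and $V=\Sigma$ if $m=1$. For $\xi\in V$, the vectors $A_0\xi$ and $mF(z_0)$ lie in $\Sigma$, so their products with $\rho$ are divergence free. Hence, if $P_\xi$ is the linear function with gradient $\xi$, the even function $v=u-P_\xi$ solves
\begin{equation}\label{eq:v}
-\dv(\rho A\nabla v)=\rho f+\dv(\rho G),\qquad G=F-mF(z_0)+(A-A_0)\xi.
\end{equation}

\noindent{\bf Step 1: decay at $z_0$.} For $r\leq1/2$ set
\[
\Phi(r)=\min_{\xi\in V}\|\nabla u-\xi\|_{B_r(z_0)},
\]
and call $\xi_r$ the minimizer. Let $0<\theta\leq1/2$, suppose that $\theta r\geq\varepsilon$, and take $\xi=\xi_r$ in \eqref{eq:v}. Let $h$ solve $\dv(\rho A_0\nabla h)=0$ in $B_r(z_0)$, with $w=v-h\in H^1_0(B_r(z_0),\mu)$. It exists by the Lax--Milgram theorem, it is even by uniqueness, and $\|\nabla h\|_{B_r(z_0)}\leq C\Phi(r)$ by minimality of its energy. Test both equations with $w$. By the scaled Lemma \ref{lem:sobolev} and $\mu(B_r(z_0))\geq r^d/C$,
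\begin{align*}
\|\nabla w\|_{B_r(z_0)}&\leq C\tau\Phi(r)+Cr^{1-d/p}\|f\|_{L^p(B_1,\mu)}+C\|G\|_{B_r(z_0)}\\
&\leq C\tau\Phi(r)+C(M+|\xi_r|)\,r^{m-1+\alpha}.
\end{align*}
In the last line we used $\|G\|_{B_r(z_0)}\leq Cr^{-d/q}M$ if $m=0$, and $|G|\leq Cr^\alpha(M+|\xi_r|)$ in $B_r(z_0)$ if $m=1$.

By the scaled Lemma \ref{lem:frozen}, there is $\xi'\in V$ with $|\nabla h-\xi'|\leq C_1\theta^m\Phi(r)$ in $B_{\theta r}(z_0)$. Therefore
\[
\Phi(\theta r)\leq C_1\theta^m\Phi(r)+C\theta^{-d/2}\|\nabla w\|_{B_r(z_0)}.
\]
In terms of $E(r)=r^{1-m-\alpha}\Phi(r)$, this gives
\[
E(\theta r)\leq(C_1\theta^{1-\alpha}+C_\theta\tau)E(r)+C'_\theta(M+|\xi_r|).
\]
Here $C_1$ depends only on $n,a$ and the ellipticity constants, and $C_\theta$ only on these, $\alpha$ and $\theta$. Fix $\theta$, and then $\tau$, so that $C_1\theta^{1-\alpha}+C_\theta\tau\leq1/2$.

Let $r_j=\theta^j/2$, $E_j=E(r_j)$ and $S_j=M+\max_{i\leq j}|\xi_{r_i}|$, so that $E_0+S_0\leq CM$. Note that
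\[
|\xi_{\theta r}-\xi_r|\leq2\|\nabla u-\xi_r\|_{B_{\theta r}(z_0)}\leq C\Phi(r),
\]
and that $\xi_r=0$ when $m=0$. Hence, as long as $r_{j+1}\geq\varepsilon$,
\[
E_{j+1}\leq\tfrac12E_j+CS_j,\qquad S_{j+1}\leq S_j+Cr_j^\alpha E_j.
\]
Since $S_j$ is nondecreasing, the first inequality gives $E_j\leq CS_j$. The second then gives $S_j\leq S_0\prod_i(1+Cr_i^\alpha)\leq CM$.

Put $t=\omega(y)$, so that $\varepsilon\leq t<1/3$, and choose $j$ with $r_{j+1}<3t/2\leq r_j$. Then $r_j\geq\varepsilon$, and $\xi=\xi_{r_j}$ satisfies
\begin{equation}\label{eq:decay2}
|\xi|\leq CM,\qquad\|\nabla u-\xi\|_{B_{r_j}(z_0)}\leq CMt^{m-1+\alpha}.
\end{equation}

\noindent{\bf Step 2: the estimate near $z$.} The ball $B_{t/2}(z)$ lies in $B_{r_j}(z_0)$, and $t/2\leq\omega\leq3t/2$ on it. With $\xi$ as in \eqref{eq:decay2}, evaluate the functions
\[
t^{-m-\alpha}v,\qquad\tfrac14t^{2-m-\alpha}f,\qquad\tfrac12t^{1-m-\alpha}G,\qquad A,\qquad t^{-a}\rho
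\]
at $z+t\zeta/2$, for $\zeta\in B_1$, and call the results $\tilde v,\tilde f,\tilde G,\tilde A,\sigma$. By \eqref{eq:v},
\[
-\dv(\sigma\tilde A\nabla\tilde v)=\sigma\tilde f+\dv(\sigma\tilde G)\qquad\text{in }B_1,
\]
with $C^{-1}\leq\sigma\leq C$ and $|\nabla\sigma|\leq C$. In unweighted norms on $B_1$, \eqref{eq:decay2} and the hypotheses give
\begin{gather*}
\|\nabla\tilde v\|_{L^2}\leq CM,\qquad\|\tilde f\|_{L^p}\leq Ct^{2-m-\alpha-d/p}M\leq CM,\\
\|\tilde G\|_{L^q}\leq Ct^{1-\alpha-d/q}M\leq CM\ \text{ if }m=0,\qquad\|\tilde G\|_{C^{0,\alpha}}\leq CM\ \text{ if }m=1.
\end{gather*}
As $d\geq n+1$, Proposition \ref{prop:classical} applies and yields $[D^mu]_{\alpha;B_{t/4}(z)}\leq CM$. If $m=1$, it also yields $|\nabla u(z)-\xi|\leq CMt^\alpha$, and in particular $|\partial_yu(z)|\leq CMt^\alpha$.

\medskip
\noindent{\bf Step 3: conclusion.} Since $t\geq y$, Lemma \ref{lem:chain} gives $[D^mu]_{\alpha;B_{1/50}^+}\leq CM$. Together with the bound in $H^1(B_1,\mu)$, this shows that $\|u\|_{C^{m,\alpha}(B_{1/50}^+)}\leq CM$. If $m=1$, then $\partial_yu=0$ on $\Sigma$. For $\varepsilon=0$ this follows from $|\partial_yu(z)|\leq CMy^\alpha$. For $\varepsilon>0$ it holds because $u$ is even and, by Proposition \ref{prop:classical}, of class $C^1$. In both cases i) and ii), the estimate therefore extends by reflection to $B_{1/50}$. \qed

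\end{document}
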